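\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\inc}{\mathrm{in}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mono}{\rightarrowtail}
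\newcommand{\epi}{\twoheadrightarrow}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator*{\colim}{colim}

\title{A short proof of localisation for Keller sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harpaz and Marlowe showed that algebraic K-theory takes Keller sequences of exact
$\infty$-categories to exact sequences of spectra. We give a short proof from additivity,
Quillen's Theorem~A and the calculus of fractions, with no use of heart structures or of the
theorems of Keller and Gillet--Waldhausen. The main point is that a chain of maps which become
inclusions in the quotient has a one-step resolution by chains of inclusions. We also construct
the quotient by a Keller inclusion directly.
\end{abstract}

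\maketitle

\tableofcontents

\section{Introduction}

Many computations in algebraic K-theory begin with a localisation sequence. Among stable
$\infty$-categories every Verdier quotient produces one \cite[Theorem 6.1]{HLS24}, a fact which
goes back to Waldhausen's fibration theorem \cite{Wal85}. Among exact categories, and the exact
$\infty$-categories of Barwick \cite{Bar15}, conditions on the subcategory are needed. The
classical cases are Quillen's Serre subcategories \cite{Qui73} and Schlichting's s-filtering
subcategories \cite{Sch04}. A theorem of Winges \cite{Win25} contains both, as well as the stable
case.

Building on Keller's special subcategories \cite{Kel96}, Harpaz and Marlowe \cite{HM26} recently
introduced a self-dual class of sequences $\cA \to \cC \to \cB$, the \emph{Keller sequences}, and
gave two proofs that K-theory is localising for them. The first passes to stable envelopes. It
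combines Keller's full faithfulness theorem and the Gillet--Waldhausen theorem \cite{SW25} with a
retract-closure statement and the stable localisation theorem. The second describes the cofibre of
$\K(\cA) \to \K(\cC)$ in terms of the subcategory $\inc_\cA \subseteq \cC$ of inclusions with
cofibre in $\cA$. It then shows that $\inc_\cA \to \cB^\simeq$ is a weak homotopy equivalence and
that the $\rS$-construction preserves Keller sequences. Both of these steps, like the construction
of $\cB$, rest on the heart structure of the stable envelope and on a refinement of Keller's
theorem.

We give a proof which needs none of these results.

\begin{theorem*}[Theorem \ref{thm:main}]
Let $\cA \to \cC \xrightarrow{p} \cB$ be a sequence of exact $\infty$-categories such that either
\begin{enumerate}[label=\textup{(\alph*)}]
\item $p$ is a Keller projection and $\cA$ is its kernel, or
\item $\cC$ is weakly idempotent complete, $\cA \subseteq \cC$ is a Keller inclusion and $p$ is
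its cofibre.
\end{enumerate}
Then $\K(\cA) \to \K(\cC) \to \K(\cB)$ is an exact sequence of spectra.
\end{theorem*}

This is \cite[Theorem 4.14]{HM26}, where either condition may serve as the definition of a Keller
sequence. Weak idempotent completeness is not mentioned in that definition, but it is assumed when
the cofibre is constructed \cite[Proposition 3.29]{HM26}. Example~\ref{ex:wic} shows that the
theorem is false if it is dropped from (b). No such hypothesis is needed in (a).

Write $W$ for the class of all maps inverted by $p$, and $\K(\cC,U)$ for K-theory with weak
equivalences $U$. The proof consists of three equivalences
\[
\K(\cC)/\K(\cA) \;\simeq\; \K(\cC,\inc_\cA) \;\simeq\; \K(\cC,W) \;\simeq\; \K(\cB).
\]
The first is Waldhausen's relative sequence. The other two come from one observation. If
$f\colon x \to y$ becomes an inclusion in $\cB$, then $(f,g)\colon x \to y \oplus a$ is an
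inclusion for some $g\colon x \to a$ with $a \in \cA$. Doing this to each arrow of a chain resolves
it by chains of inclusions. For chains in $W$ this gives the second equivalence. For filtered
objects it reduces the third to the contractibility of the $\infty$-category of all lifts of a
chain in $\cB$, which follows from the calculus of fractions.

The three-step outline is that of Waldhausen's fibration theorem, and the relative sequence is also
the starting point of \cite{Sta89,HLS24,Win25,HM26}. Our Lemma~\ref{lem:product} is the fibre
product argument from Quillen's resolution theorem \cite[\S4]{Qui73}, which also occurs in
\cite[Proposition 4.16]{HM26}; deducing resolution from the relative sequence is due to Staffeldt
\cite{Sta89}. The step we have not seen elsewhere is the treatment of the middle equivalence.
Waldhausen uses cylinders to compare the two categories of weak equivalences. We compare only the
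K-theory of their categories of chains, by applying the relative sequence a second time with
projections in place of inclusions. The homotopy type of $\inc_\cA$, determined in
\cite[Proposition 4.15]{HM26}, is thus neither used nor recovered.

\subsection*{Organisation}

In \S\ref{sec:prelim} we fix conventions and state the general facts about localisations that we
quote. We recall Keller sequences in \S\ref{sec:definitions} and study lifts along a localisation
in \S\ref{sec:fractions}. In \S\ref{sec:quotients} we show that (b) implies (a); a reader who takes
(a) as the definition may skip this. The maps $g$ above are constructed in \S\ref{sec:padding}. In
\S\ref{sec:K} we recall the relative sequence, prove two lemmas on resolutions and deduce the
theorem. Results of \cite{HM26} are cited only for attribution and comparison.

\subsection*{LLM declaration}

This note was researched and written by a large language model.

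\section{Preliminaries}\label{sec:prelim}

Fibres of functors are formed in the $\infty$-category of $\infty$-categories. We use Quillen's
Theorem~A freely \cite[Theorem 4.1.3.1]{HTT}. It implies that a cartesian fibration, or a functor
to an $\infty$-groupoid, is a weak homotopy equivalence if its fibres are weakly contractible. A
\emph{chain} is a functor out of some $[n]$. Chains, and maps between them, can be prescribed one
arrow at a time.

An \emph{exact $\infty$-category} \cite{Bar15} is a small additive $\infty$-category $\cE$ with
wide subcategories of inclusions ($\mono$) and projections ($\epi$) satisfying three axioms. Each
$0 \to x$ is an inclusion and each $x \to 0$ a projection. Inclusions admit and are stable under
cobase change, and projections under base change. A square is the pushout of an inclusion and a
projection if and only if it is the pullback of an inclusion and a projection. Such squares are
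called exact. Exact functors are those preserving $0$ and exact squares, and they preserve all
pushouts along inclusions \cite[Proposition 4.8]{Bar15}. We call $\cE$ \emph{weakly idempotent
complete} if every map with a retraction is the inclusion of a direct summand.

By \cite[Theorem 1]{Kle22}, $\cE$ is an extension-closed full subcategory of a stable
$\infty$-category, and its exact sequences are the fibre sequences with terms in $\cE$. We form
fibres and cofibres of maps there, and use nothing else about this embedding. Thus a map is an
inclusion if and only if its cofibre lies in $\cE$, and dually for projections.

\begin{lemma}\label{lem:cancel}
If $t$ is a projection and $tf$ is an inclusion, then $f$ is an inclusion. In particular
$(f,g)\colon x \to y \oplus z$ is an inclusion whenever $f$ is.
\end{lemma}
\begin{proof}
There is a fibre sequence $\fib(t) \to \cofib(f) \to \cofib(tf)$.
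\end{proof}

Extension-closed subcategories $\cN \subseteq \cE$ are always full, contain $0$ and carry the
induced exact structure. An \emph{$\cN$-inclusion} is a map with cofibre in $\cN$, and an
\emph{$\cN$-projection} is a map with fibre in $\cN$. They form wide subcategories $\inc_\cN$ and
$\pr_\cN$ of $\cE$, stable under cobase change and base change respectively.

Functor categories carry the pointwise exact structure. We regard $\rS_q\cE$ as the
extension-closed subcategory of $\Fun([q-1],\cE)$ of chains of inclusions
$X_1 \mono \cdots \mono X_q$, and put $X_0 = 0$ and $\gr_i X = X_i/X_{i-1}$. Since $\gr_i$ commutes
with cofibres, a map in $\rS_q\cE$ is an inclusion if and only if it is one on each $\gr_i$.

We quote four facts about localisations. The last three serve only to show that (b) implies (a).

\begin{enumerate}[label=(L\arabic*),leftmargin=*]
\item\label{L:fractions} Let $\ell$ be the localisation of $\cD$ at a wide subcategory $U$ whose
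maps admit and are stable under cobase change. Let $U(y) \subseteq \cD_{y/}$ be the full
subcategory on the maps in $U$. Then
\[ \colim_{y' \in U(y)} \Map(x,y') \xrightarrow{\ \simeq\ } \Map(\ell x,\ell y) \]
\cite[Theorems 7.2.8 and 7.2.16]{Cis19}. In particular, every map $\ell x \to \ell y$ is of the
form $\ell(s)^{-1}\ell(r)$ with $s \in U$.
\item\label{L:adjoint} Localisation commutes with finite products of $\infty$-categories. An
adjunction whose two functors preserve the maps being inverted descends, with its unit and counit,
to the localisations \cite[\S7.1]{Cis19}.
\item\label{L:rezk} If all fibres of $\Fun([n],\cD) \to \Fun([n],\cD')$ are weakly contractible for
all $n \geq 0$, then $\cD \to \cD'$ is the localisation at the maps it inverts. Indeed, the Rezk
nerve of $\cD$ is then the nerve of $\cD'$, and \cite[Theorem 3.8]{MG19} applies.
\item\label{L:GZ} Let $U$ be a wide subcategory of an ordinary category whose maps are both monic
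and epic. Suppose that any $s \in U$ and any $r$ with the same source fit in a commutative square
$s'r = r's$ with $s' \in U$. Then the ordinary localisation at $U$ is a faithful functor
\cite[\S I.2]{GZ67}.
\end{enumerate}

\section{Keller sequences}

\subsection{Keller inclusions and projections}\label{sec:definitions}

We recall \cite[Definitions 3.1 and 3.24]{HM26}, giving a name to the factorisations which occur in
the latter.

\begin{definition}
An extension-closed subcategory $\cA \subseteq \cC$ is \emph{right-special} if for each inclusion
$k \mono x$ with $k \in \cA$ there is a map $x \to a$ with $a \in \cA$ such that $k \to a$ is an
$\cA$-inclusion. The dual condition is called \emph{left-special}. A \emph{Keller inclusion}
satisfies both conditions and is closed under retracts.
\end{definition}

\begin{definition}
Let $\cA \subseteq \cC$ be extension-closed. A \emph{padding} of a map $f\colon x \to y$ in $\cC$
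is a map $g\colon x \to a$ with $a \in \cA$ such that $(f,g)\colon x \to y \oplus a$ is an
inclusion.
\end{definition}

\begin{definition}
Let $p\colon \cC \to \cB$ be an exact functor with kernel $\cA$, and let $W$ be the class of maps
it inverts. Then $p$ is a \emph{Keller projection} if:
\begin{enumerate}[label=(P\arabic*),leftmargin=*]
\item\label{P1} $p$ is the localisation at $W$, and the inclusions (projections) of $\cB$ are the
maps equivalent to images of inclusions (projections) of $\cC$;
\item\label{P2} every map in $W$ has a padding;
\item\label{P3} every map $y \to y'$ in $W$ extends to a projection $y \oplus a \epi y'$ with
$a \in \cA$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:projection}
Let $p$ be a Keller projection. As $p$ is exact, $W$ is stable under cobase change along
inclusions, and the inclusions in $W$ are precisely the $\cA$-inclusions. By \ref{P2}, each map in
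$W$ is an $\cA$-inclusion followed by a retraction of an $\cA$-inclusion. Hence $p$ is also the
localisation at $\inc_\cA$.
\end{remark}

\subsection{Calculus of fractions}\label{sec:fractions}

In this subsection $\cA \subseteq \cC$ is any extension-closed subcategory, $p\colon \cC \to \cB$
is the localisation at $\inc_\cA$, and $W$ is the class of all maps inverted by $p$. For
$x \in \cC$ and a chain $\beta = (px \to b_1 \to \cdots \to b_n)$ with $n \geq 1$, let
$L(x,\beta)$ be the $\infty$-category of its lifts $x \to y_1 \to \cdots \to y_n$. This is the fibre
of
\[ \Fun([n-1],\cC_{x/}) \to \Fun([n-1],\cB_{px/}) \]
over $\beta$. No condition is imposed on the arrows of a lift.

\begin{lemma}\label{lem:lifts}
The $\infty$-category $L(x,\beta)$ is weakly contractible.
\end{lemma}
\begin{proof}
First let $\beta$ be a single map $px \to b$. Let $\cC_b$ be the fibre of $p$ over $b$ and choose
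$y \in \cC_b$. Since $p$ inverts $\inc_\cA$, there is a canonical functor
$\inc_\cA(y) \to \cC_b$. Now $L(x,\beta) \to \cC_b$ is the left fibration classified by
\[ y' \longmapsto \Map(x,y') \times_{\Map(px,b)} \{\beta\}. \]
By \ref{L:fractions} and universality of colimits, this functor has contractible colimit over
$\inc_\cA(y)$. When $\beta$ is an equivalence we have $L(x,\beta) \simeq (\cC_b)_{x/}$, so this
case says that $\inc_\cA(y) \to \cC_b$ is cofinal. Therefore, for every $\beta$, the colimit over
$\cC_b$ is contractible too, and this colimit is the realisation of $L(x,\beta)$.

For $n > 1$, forgetting $y_n$ is a cartesian fibration, with transport given by precomposition. Its
fibres $L(y_{n-1}, b_{n-1} \to b_n)$ are weakly contractible, and we conclude by induction.
\end{proof}

The first part of the next lemma, with its proof, is essentially \cite[Lemma 3.22]{HM26}.

\begin{lemma}\label{lem:proper}
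Suppose that $W$ is stable under cobase change along inclusions.
\begin{enumerate}
\item A map $px \to b$ which is equivalent to the image of an inclusion lifts to an inclusion with
source $x$.
\item The functor $p$ preserves pushouts along inclusions.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $x' \mono y'$ be the given inclusion. Write the equivalence $px' \simeq px$ as
$p(s)^{-1}p(r)$, with $r\colon x' \to u$ and $s\colon x \mono u$ an $\cA$-inclusion. Then $r$ lies
in $W$, and hence so does $y' \to u \sqcup_{x'} y'$. The composite
$x \mono u \mono u \sqcup_{x'} y'$ is the required lift.

(2) By Lemma~\ref{lem:lifts} and \ref{L:rezk}, each $\cC_{x/} \to \cB_{px/}$ is the localisation at
$W$. For an inclusion $j\colon x \mono z$, both functors in the adjunction
$(-) \sqcup_x z \colon \cC_{x/} \rightleftarrows \cC_{z/} : j^*$ preserve $W$. By \ref{L:adjoint},
the maps $py \to p(y \sqcup_x z)$ are the unit of an adjunction with right adjoint
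$(pj)^*\colon \cB_{pz/} \to \cB_{px/}$. This is the universal property of the pushout.
\end{proof}

\subsection{Quotients by Keller inclusions}\label{sec:quotients}

We now give a direct proof of \cite[Proposition 3.29]{HM26}. The passage to the ideal quotient in
Step~2 is a device from the localisation theory of extriangulated categories \cite{NOS22}, and
Step~4 follows \cite{HM26}.

\begin{proposition}\label{prop:quotient}
Let $\cA \subseteq \cC$ be a Keller inclusion with $\cC$ weakly idempotent complete, and let
$p\colon \cC \to \cB$ be the localisation at $\inc_\cA$. Then $\cB$ has an exact structure for which
$p$ is a Keller projection with kernel $\cA$, and $p$ is the cofibre of $\cA \to \cC$ among exact
$\infty$-categories.
\end{proposition}
\begin{proof}
\emph{Step 1: symmetry and additivity.} Let $t\colon x \epi y$ be an $\cA$-projection with fibre
$k$. Choose $g\colon x \to a$ with $a \in \cA$ such that $k \to a$ is an $\cA$-inclusion. The map
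$(t,g)$ has the same cofibre as $k \to a$. So $t$ is an $\cA$-inclusion followed by
$y \oplus a \to y$, and any functor inverting $\inc_\cA$ inverts $\pr_\cA$. Dually,
\begin{equation}\label{eq:factor}
\text{every $\cA$-inclusion factors as } x \to x \oplus a \xrightarrow{t} y
\text{ with } a \in \cA,\ t \in \pr_\cA,
\end{equation}
the first map being the summand inclusion. Thus $p$ is also the localisation at $\pr_\cA$, and
everything we prove may be dualised.

Direct sum preserves $\cA$-inclusions and is adjoint to the diagonal on both sides; likewise $0$ is
adjoint on both sides to $\cC \to *$. By \ref{L:adjoint}, $\cB$ has finite products and coproducts,
and $p$ preserves them. Since $p$ is essentially surjective, $\cB$ is additive.

\emph{Step 2: the kernel.} Let $\overline{\cC}$ be the homotopy category of $\cC$ modulo the maps
which factor through an object of $\cA$. An $\cA$-projection $t\colon x \epi y$ is monic in
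$\overline{\cC}$: if $th$ factors through $a \in \cA$, then $h$ factors through
$x \times_y a \in \cA$. By duality and by \eqref{eq:factor}, the $\cA$-inclusions are both epic and
monic in $\overline{\cC}$. Pushouts supply the squares required in \ref{L:GZ}, so
$\overline{\cC}$ maps faithfully to its ordinary localisation at $\inc_\cA$. The functor from $\cC$
to this localisation factors through $p$. Hence
\begin{equation}\label{eq:faithful}
p(f) \simeq p(f') \quad\Longrightarrow\quad f - f' \text{ factors through an object of } \cA.
\end{equation}
If $px \simeq 0$, applying this to $\id_x$ and $0$ shows that $x$ is a retract of an object of
$\cA$. Thus $\ker p = \cA$.

\emph{Step 3: paddings.} Let $f\colon x \to y$ lie in $W$. Write $p(f)^{-1} = p(s)^{-1}p(r)$ with
$r\colon y \to x'$ and $s\colon x \mono x'$ an $\cA$-inclusion. By \eqref{eq:faithful} we have
$s \simeq rf + r'g$ for some $g\colon x \to a$ and $r'\colon a \to x'$ with $a \in \cA$. Form the
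pushout
\[
\begin{tikzcd}
x \ar[r,"{(f,g)}"] \ar[d,tail,"s"'] & y \oplus a \ar[d,tail] \\
x' \ar[r,"j"] & u .
\end{tikzcd}
\]
The maps $\id_{x'}$ and $(r,r')$ define a retraction of $j$. By weak idempotent completeness, $j$
is a summand inclusion $x' \to x' \oplus c$ with $c \in \cC$. The other three sides of the square
lie in $W$, so $j$ does too, and $c \in \ker p = \cA$. As $\cofib(f,g) \simeq c$, the map $(f,g)$ is
an $\cA$-inclusion. This proves \ref{P2}, and \ref{P3} is dual.

\emph{Step 4: the exact structure.} By Step~3, each map in $W$ is an $\cA$-inclusion followed by an
$\cA$-projection. Cobase change along an inclusion preserves both classes, since it changes neither
cofibres nor fibres. So Lemma~\ref{lem:proper} and its dual apply. Define the inclusions and
projections of $\cB$ by \ref{P1}. Inclusions compose, since two composable ones can be lifted one
after the other.

Given a span $b'' \leftarrow b \mono b'$ in $\cB$, lift the left leg to a map $x'' \leftarrow x$,
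taking a projection if the leg is one. Then lift the right leg to an inclusion $x \mono x'$. The
pushout in $\cC$ maps to a pushout in $\cB$, so inclusions admit and are stable under cobase
change. If the left leg is a projection, the square in $\cC$ is exact. It is then the pullback of an
inclusion and a projection, and so is its image. Together with the dual statements, this shows that
$\cB$ is exact, that $p$ is a Keller projection, and that every exact square in $\cB$ is the image
of one in $\cC$.

Finally, an exact functor out of $\cC$ vanishes on $\cA$ if and only if it inverts $\inc_\cA$. It
then descends uniquely to $\cB$, and the descended functor is exact because exact squares lift. So
$p$ is the cofibre.
\end{proof}

\begin{example}\label{ex:wic}
Let $\cC$ consist of the pairs $(V,V')$ of finite-dimensional vector spaces over a field $k$ such
that $V' \neq 0$ or $\dim V$ is even, with the split exact structure. The objects with $V' = 0$ form
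a retract-closed subcategory $\cA$, which is a Keller inclusion since all exact sequences split.
Any exact functor $p$ vanishing on $\cA$ inverts $(0,k) \to (k,k)$, because the complementary
idempotent of $(k,k)$ factors through $(k^2,0)$. So $\K_0(p)$ kills $[(k,k)] - [(0,k)]$. This class
does not come from $\K_0(\cA)$, as the parity of $\dim V$ shows. Hence localisation fails for the
cofibre of this Keller inclusion.
\end{example}

\subsection{Paddings}\label{sec:padding}

Let $p\colon \cC \to \cB$ be a Keller projection with kernel $\cA$. By Remark~\ref{rem:projection},
the results of \S\ref{sec:fractions} apply to it. We extend \ref{P2} in two ways. For weakly
idempotent complete $\infty$-categories, the first is obtained from heart structures in
\cite[Corollary 3.32]{HM26}.

\begin{lemma}\label{lem:padding}
If $p(f)$ is an inclusion, then $f\colon x \to y$ has a padding.
\end{lemma}
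\begin{proof}
The $\infty$-category $L(x,pf)$ contains $f$, is connected by Lemma~\ref{lem:lifts}, and contains
an inclusion by Lemma~\ref{lem:proper}(1). Its morphisms lie in $W$. So it suffices to show, for any
$e\colon x \to z$ and any $t\colon z \to z'$ in $W$, that $e$ has a padding if and only if $te$
does.

If $g$ pads $e$, choose a padding $h$ of $t$ by \ref{P2}. Then
$(te,he,g) = ((t,h) \oplus \id) \circ (e,g)$ is an inclusion. Conversely, if $g$ pads $te$, extend
$t$ to a projection $t'\colon z \oplus a \epi z'$ by \ref{P3}. Then
$(te,g) = (t' \oplus \id) \circ (e,0,g)$, so $(e,0,g)$ is an inclusion by Lemma~\ref{lem:cancel}.
\end{proof}

\begin{lemma}\label{lem:S-padding}
A map $f\colon X \to Y$ in $\rS_q\cC$ which becomes an equivalence in $\rS_q\cB$ has a padding with
respect to $\rS_q\cA$.
\end{lemma}
\begin{proof}
Fix $1 \leq i \leq q$. The cobase change $f'\colon X_q/X_{i-1} \to u$ of $\gr_i f$ along
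$\gr_i X \mono X_q/X_{i-1}$ lies in $W$, so it has a padding $h\colon X_q/X_{i-1} \to a$. Let
$A^i \in \rS_q\cA$ be the chain which is $0$ before position $i$ and constant at $a$ from there on.
Then $h$ defines a map $g^i\colon X \to A^i$. The square
\[
\begin{tikzcd}
\gr_i X \ar[r,tail] \ar[d,"{\gr_i(f,g^i)}"'] & X_q/X_{i-1} \ar[d,tail,"{(f',h)}"] \\
\gr_i Y \oplus a \ar[r,tail] & u \oplus a
\end{tikzcd}
\]
induces an equivalence on horizontal cofibres, hence also on vertical cofibres. So $\gr_i(f,g^i)$
is an inclusion. By Lemma~\ref{lem:cancel}, the map $(f,g^1,\dots,g^q)$ is an inclusion on every
graded piece, and so is an inclusion in $\rS_q\cC$.
\end{proof}

\section{Algebraic K-theory of exact \texorpdfstring{$\infty$}{infinity}-categories}\label{sec:K}

\subsection{Additivity for K-theory}

The K-theory of $\cE$ is a connective spectrum with
$\Omega^\infty\Sigma\K(\cE) \simeq |(\rS_\bullet\cE)^\simeq|$. The one K-theoretic result we quote
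is the additivity theorem: an exact sequence $G' \mono G \epi G''$ of exact functors gives
$\K(G) \simeq \K(G') + \K(G'')$; see \cite[\S1.4]{Wal85} and \cite[\S7]{Bar16}.

Let $U \subseteq \cE$ be a wide subcategory whose maps are closed under extensions in
$\Fun([1],\cE)$. Examples are $\cE^\simeq$, $\inc_\cN$, $\pr_\cN$, and the maps inverted by an exact
functor. Let $F_n(\cE,U) \subseteq \Fun([n],\cE)$ be the extension-closed subcategory of chains in
$U$, and put
\[ \K(\cE,U) = |\K(F_\bullet(\cE,U))|, \]
so that $\K(\cE,\cE^\simeq) \simeq \K(\cE)$. Write $U\rS_q\cE \subseteq \rS_q\cE$ for the wide
subcategory of maps which lie in $U$ on all subquotients $X_j/X_i$. The objects of
$\rS_qF_n(\cE,U)$ are the chains $[n] \to U\rS_q\cE$. On connective spectra, $\Omega^\infty$ is
conservative and preserves realisations \cite[\S1.4.3]{HA}, so
\begin{equation}\label{eq:deloop}
\Omega^\infty\Sigma\K(\cE,U) \simeq \colim_{[q] \in \Delta^{\mathrm{op}}} |U\rS_q\cE|.
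\end{equation}
In particular, a map of pairs $(\cE,U) \to (\cE',U')$ is a K-equivalence if every
$U\rS_q\cE \to U'\rS_q\cE'$ is a weak homotopy equivalence.

The following is Waldhausen's relative sequence \cite[\S1.5]{Wal85}.

\begin{lemma}\label{lem:relative}
Let $\cN \subseteq \cE$ be extension-closed and let $U$ be $\inc_\cN$ or $\pr_\cN$. Then the square
\[
\begin{tikzcd}
\K(\cN) \ar[r] \ar[d] & \K(\cE) \ar[d] \\
\K(\cN,U) \ar[r] & \K(\cE,U)
\end{tikzcd}
\]
is cocartesian, and $\K(\cN,U) \simeq 0$.
\end{lemma}
\begin{proof}
We treat $U = \inc_\cN$; the other case is dual. Filter a chain $x_0 \mono \cdots \mono x_n$ by the
chains $x_0 \mono \cdots \mono x_i = \cdots = x_i$. Additivity then shows that
$(x_0,x_1/x_0,\dots,x_n/x_{n-1})$ induces
$\K(F_n(\cE,U)) \simeq \K(\cE) \oplus \K(\cN)^{\oplus n}$, and likewise for $\cN$ in place of
$\cE$. So the square is the realisation of a levelwise cocartesian square. Each $U\rS_q\cN$ has the
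initial object $0$, so $\K(\cN,U) \simeq 0$ by \eqref{eq:deloop}.
\end{proof}

\subsection{Resolutions}

Call a triple $\cN \subseteq \cP \subseteq \cM$ of extension-closed inclusions \emph{resolving} if
every object of $\cM$ receives an $\cN$-projection from an object of $\cP$.

\begin{lemma}\label{lem:product}
Let $\cN \subseteq \cP \subseteq \cM$ be resolving. Let $U \subseteq \cM$ be a wide subcategory
which contains the $\cN$-projections and is stable under base change along them. Then the full
inclusion $U \cap \cP \to U$ is a weak homotopy equivalence.
\end{lemma}
\begin{proof}
Given $z \in \cM$, choose an $\cN$-projection $y_0 \epi z$ with $y_0 \in \cP$. For $y \to z$ in
$(U \cap \cP)_{/z}$, the map $y \times_z y_0 \to y$ is an $\cN$-projection, so
$y \times_z y_0 \in \cP$. The map $y \times_z y_0 \to y_0$ is a base change of $y \to z$ along an
$\cN$-projection, so it lies in $U$. For the same reason $(-) \times_z y_0$ preserves maps in $U$.
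The natural zig-zag
\[ y \longleftarrow y \times_z y_0 \longrightarrow y_0 \]
therefore contracts $(U \cap \cP)_{/z}$, and Theorem~A applies.
\end{proof}

Our resolving triples all come from the following construction.

\begin{lemma}\label{lem:chain}
Let $\cA \subseteq \cC$ be extension-closed, and let $Z = (z_0 \to \cdots \to z_n)$ be a chain in
$\cC$ whose arrows $f_i\colon z_i \to z_{i+1}$ have paddings. Then there is an exact sequence of
chains $N \mono Y \epi Z$, where $N$ is a chain of inclusions in $\cA$ and $Y$ is a chain of
inclusions in $\cC$.
\end{lemma}
\begin{proof}
Choose paddings $g_i\colon z_i \to a_i$. Put $N_i = a_{i-1} \oplus \cdots \oplus a_0$ and
$Y_i = z_i \oplus N_i$, with transition maps the inclusions
\[ (f_i,g_i) \oplus \id\colon z_i \oplus N_i \mono z_{i+1} \oplus a_i \oplus N_i. \]
The projections $Y_i \to z_i$ form a map of chains. Its fibre is the chain of summand inclusions
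$N_i \to N_{i+1}$.
\end{proof}

\subsection{Localisation for K-theory}

\begin{theorem}\label{thm:main}
Let $\cA \to \cC \xrightarrow{p} \cB$ be a sequence of exact $\infty$-categories. Suppose that
\textup{(a)} $p$ is a Keller projection with kernel $\cA$, or that \textup{(b)} $\cC$ is weakly
idempotent complete and $p$ is the cofibre of a Keller inclusion $\cA \subseteq \cC$. Then
\[ \K(\cA) \to \K(\cC) \to \K(\cB) \]
is an exact sequence of spectra.
\end{theorem}

Together with additivity, this says that $\K$ is Keller localising in the sense of \cite{HM26}. By
Proposition~\ref{prop:quotient}, (b) implies (a). We therefore fix a Keller projection $p$ with
kernel $\cA$, write $W$ for the maps it inverts, and prove two comparisons.

\begin{proposition}\label{prop:first}
The map $\K(\cC,\inc_\cA) \to \K(\cC,W)$ is an equivalence.
\end{proposition}
\begin{proof}
Fix $n$ and consider the extension-closed inclusions
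\[ \cN = F_n(\cA,\inc_\cA) \;\subseteq\; \cP = F_n(\cC,\inc_\cA) \;\subseteq\; \cM = F_n(\cC,W). \]
It suffices to show that $\K(\cP) \to \K(\cM)$ is an equivalence. By Lemma~\ref{lem:relative} we
may instead consider $\K(\cP,\pr_\cN) \to \K(\cM,\pr_\cN)$. The maps in $\pr_\cN\rS_q\cM$ are the
$\rS_q\cN$-projections. So by \eqref{eq:deloop} and Lemma~\ref{lem:product}, with $U$ this class of
maps, it is enough that $\rS_q\cN \subseteq \rS_q\cP \subseteq \rS_q\cM$ be resolving for each $q$.

An object $Z$ of $\rS_q\cM$ is a chain in $W\rS_q\cC$, and its arrows have paddings by
Lemma~\ref{lem:S-padding}. Applying Lemma~\ref{lem:chain} to $\rS_q\cA \subseteq \rS_q\cC$ gives an
exact sequence $N \mono Y \epi Z$. Here $N$ is a chain of inclusions in $\rS_q\cA$, that is, an
object of $\rS_q\cN$. The arrows of $Y$ are inclusions, and they are inverted by $p$ since
$pY \simeq pZ$. They are thus $\cA$-inclusions on all subquotients, and $Y \in \rS_q\cP$.
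\end{proof}

\begin{proposition}\label{prop:second}
The map $\K(\cC,W) \to \K(\cB)$ is an equivalence.
\end{proposition}
\begin{proof}
By \eqref{eq:deloop} it suffices to show that $W\rS_q\cC \to (\rS_q\cB)^\simeq$ is a weak homotopy
equivalence for $q \geq 1$. Let $\cM \subseteq \Fun([q-1],\cC)$ be the preimage of $\rS_q\cB$,
which is extension-closed since $p$ is exact. Let $U \subseteq \cM$ consist of the maps inverted by
$p$. Our functor factors as
\[ W\rS_q\cC = U \cap \rS_q\cC \longrightarrow U \longrightarrow (\rS_q\cB)^\simeq. \]
By Lemmas~\ref{lem:padding} and~\ref{lem:chain}, the triple
$\rS_q\cA \subseteq \rS_q\cC \subseteq \cM$ is resolving. The class $U$ contains the
$\rS_q\cA$-projections, and is stable under base change along them by two-out-of-three. So the
first functor is a weak homotopy equivalence by Lemma~\ref{lem:product}. The fibre of the second
over $b_1 \mono \cdots \mono b_q$ is $L(0,\, 0 \to b_1 \to \cdots \to b_q)$, which is weakly
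contractible by Lemma~\ref{lem:lifts}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The functor $p$ induces a map of squares
\[
\begin{tikzcd}
\K(\cA) \ar[r] \ar[d] & \K(\cC) \ar[d] \\
\K(\cA,\inc_\cA) \ar[r] & \K(\cC,\inc_\cA)
\end{tikzcd}
\quad\longrightarrow\quad
\begin{tikzcd}
\K(\cA) \ar[r] \ar[d] & \K(\cC) \ar[d] \\
0 \ar[r] & \K(\cB)
\end{tikzcd}
\]
which is the identity on the top row. By Lemma~\ref{lem:relative}, the first square is cocartesian
and its lower left corner vanishes. The map on lower right corners is an equivalence by
Propositions~\ref{prop:first} and~\ref{prop:second}. Hence the second square is cocartesian.
\end{proof}

\begin{thebibliography}{NOS22}

\bibitem[Bar15]{Bar15} C.~Barwick, \emph{On exact $\infty$-categories and the Theorem of the
Heart}, Compos. Math. \textbf{151} (2015), 2160--2186.

\bibitem[Bar16]{Bar16} C.~Barwick, \emph{On the algebraic K-theory of higher categories}, J. Topol.
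\textbf{9} (2016), 245--347.

\bibitem[Cis19]{Cis19} D.-C.~Cisinski, \emph{Higher categories and homotopical algebra}, Cambridge
University Press, 2019.

\bibitem[GZ67]{GZ67} P.~Gabriel and M.~Zisman, \emph{Calculus of fractions and homotopy theory},
Springer, 1967.

\bibitem[HM26]{HM26} Y.~Harpaz and D.~Marlowe, \emph{Keller sequences of exact
$\infty$-categories}, arXiv:2609.01473 (2026).

\bibitem[HLS24]{HLS24} F.~Hebestreit, A.~Lachmann and W.~Steimle, \emph{The localisation theorem
for the K-theory of stable $\infty$-categories}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{154}
(2024).

\bibitem[Kel96]{Kel96} B.~Keller, \emph{Derived categories and their uses}, Handbook of algebra,
Vol.~1, North-Holland, 1996, 671--701.

\bibitem[Kle22]{Kle22} J.~Klemenc, \emph{The stable hull of an exact $\infty$-category}, Homology
Homotopy Appl. \textbf{24} (2022); arXiv:2010.04957.

\bibitem[Lur09]{HTT} J.~Lurie, \emph{Higher topos theory}, Princeton University Press, 2009.

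\bibitem[Lur17]{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[MG19]{MG19} A.~Mazel-Gee, \emph{The universality of the Rezk nerve}, Algebr. Geom. Topol.
\textbf{19} (2019); arXiv:1510.03150.

\bibitem[NOS22]{NOS22} H.~Nakaoka, Y.~Ogawa and A.~Sakai, \emph{Localization of extriangulated
categories}, J. Algebra \textbf{611} (2022); arXiv:2103.16907.

\bibitem[Qui73]{Qui73} D.~Quillen, \emph{Higher algebraic K-theory I}, Lecture Notes in Math.
\textbf{341}, Springer, 1973, 85--147.

\bibitem[SW25]{SW25} V.~Saunier and C.~Winges, \emph{On exact categories and their stable
envelopes}, Math. Z., doi:10.1007/s00209-025-03904-6; arXiv:2502.03408.

\bibitem[Sch04]{Sch04} M.~Schlichting, \emph{Delooping the K-theory of exact categories}, Topology
\textbf{43} (2004), 1089--1103.

\bibitem[Sta89]{Sta89} R.~E.~Staffeldt, \emph{On fundamental theorems of algebraic K-theory},
K-Theory \textbf{2} (1989), 511--532.

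\bibitem[Wal85]{Wal85} F.~Waldhausen, \emph{Algebraic K-theory of spaces}, Lecture Notes in Math.
\textbf{1126}, Springer, 1985, 318--419.

\bibitem[Win25]{Win25} C.~Winges, \emph{Localisation theorems for the connective K-theory of exact
categories}, arXiv:2510.07170 (2025).

\end{thebibliography}

\end{document}
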